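\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{rema}{Remark}

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[On the regret of the perturbed leader]{On the regret of the perturbed leader for non-convex Lipschitz losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal regret of online learning with non-convex Lipschitz losses and an offline optimization oracle. Following the leader after a linear Gaussian perturbation has expected regret at most $\sqrt{2\pi}\,G\,w(K)\sqrt T$, where $G$ is the Lipschitz constant and $w(K)$ is the Gaussian width of the decision set. For every compact $K\subseteq\R^d$ and every $T\geq d$, no algorithm improves on this by more than a universal factor. On the Euclidean ball, the known bound $d^{3/2}\sqrt T$ is thus lowered to the optimal $\sqrt{dT}$. We also find, for every $p$, the order of the best regret that linear perturbations of arbitrary law can achieve in the geometry of $\ell_p$.
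\end{abstract}

\maketitle

\section{Introduction}
Let $K\subseteq\R^d$ be a nonempty compact set. In each round $t=1,\dots,T$, a learner picks a point $x_t\in K$, possibly at random, and is then shown a continuous loss $f_t:K\to\R$. The loss may depend on the earlier rounds, but not on the randomness used in round $t$. Neither $K$ nor $f_t$ is assumed to be convex. The regret is
$$R_T:=\sum_{t=1}^T f_t(x_t)-\min_{x\in K}F_T(x)\,,\quad\mbox{ where }\quad F_t:=f_1+\dots+f_t\,.$$
In the model of Agarwal, Gonen and Hazan \cite{AGH}, the learner has an oracle that minimizes the sum of the past losses plus a linear function. With one call per round it can \emph{follow the perturbed leader} \cite{Ha,KV}, that is, draw a random vector $\sigma_t$ and play
\begin{equation}\label{ftpl}
x_t\in\arg\min_{x\in K}\big\{F_{t-1}(x)-\ip{\sigma_t}{x}\big\}\,.
\end{equation}
This rule is known to achieve the optimal order $\sqrt T$ in the number of rounds \cite{SN}. The problem we settle is how its regret depends on the dimension and on $K$, and whether it can match that of a learner with unlimited computing power.

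Write $|\cdot|$ for the Euclidean norm and $g$ for a standard Gaussian vector in $\R^d$, and let
$$w(K):=\E\max_{x\in K}\ip{g}{x}$$
be the Gaussian width of $K$. The letters $c$ and $C$ stand for positive universal constants, which may change from line to line.

\begin{theo}\label{upper}
Assume that every loss is $G$-Lipschitz for the Euclidean norm. Let $\sigma_1,\dots,\sigma_T$ be independent copies of $\eta g$, with $\eta=G\sqrt{\pi T/2}$. Then the rule \eqref{ftpl} satisfies
\begin{equation}\label{eq:upper}
\E R_T\leq\sqrt{2\pi}\;G\,w(K)\sqrt T\,.
\end{equation}
If the minimum in \eqref{ftpl} is only achieved up to an additive error $\alpha$, the bound increases by $\alpha T$.
\end{theo}

The proof rests on a comparison between two kinds of perturbation (Lemma \ref{compare}): on average, adding $\pm f$ to a function raises its maximum by no more than adding a random linear function whose mean absolute increments dominate those of $f$. For a Gaussian linear function, the second operation only changes the variance of the noise that is already present in \eqref{ftpl}.

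The first bound in this model, of order $T^{2/3}$ times a polynomial in $d$, is due to \cite{AGH}. Suggala and Netrapalli \cite{SN} improved it to $O(d^{3/2}DL\sqrt T)$, where $D$ is the $\ell_\infty$ diameter of $K$ and $L$ is the Lipschitz constant for the $\ell_1$ norm. This is the best earlier bound known to us. Both proofs use exponential noise and treat one coordinate at a time. Since one can take $G=\sqrt d\,L$, and $w(K)\leq dD/\sqrt{2\pi}$, the right-hand side of \eqref{eq:upper} is never larger than $d^{3/2}DL\sqrt T$. It is often much smaller. For $1$-Lipschitz losses on the Euclidean unit ball, \cite{SN} gives the order $d^{3/2}\sqrt T$, while \eqref{eq:upper} gives $\sqrt{2\pi dT}$. Rates of this order, up to a logarithm, were available through exponential weights \cite{KBTB,MM} and chaining \cite{CL}, but those methods need to sample from a non-log-concave density, or to keep track of exponentially many points.

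Our second result says that the Gaussian width is the correct quantity for each individual set $K$, and for all algorithms.

\begin{theo}\label{lower}
Let $K\subseteq\R^d$ be a nonempty compact set and let $T\geq d$. For every learner there is a sequence of losses, fixed in advance and $G$-Lipschitz for the Euclidean norm, such that
$$\E R_T\geq c\,G\,w(K)\sqrt T\,.$$
\end{theo}

The minimax regret is therefore of order $G\,w(K)\sqrt T$, and one oracle call per round attains it. With $G=1$ and $T\geq d\geq2$, this is $\sqrt{dT}$ on the unit ball, $\sqrt{T\log d}$ on the probability simplex, and $\sqrt{Ts\log(ed/s)}$ on the set of unit vectors with at most $s$ nonzero coordinates.\footnote{In the normalization of \cite{SN}, the worst case over $K$ is a cube, and there the factor $d^{3/2}$ cannot be improved by any learner. See Remark \ref{packing}.}

Finite sets are covered as well. Consider $N$ policies with $k$ actions, and suppose that there are $s$ contexts such that any two policies differ on one of them. Encode a policy by the indicator vector, in $\{0,1\}^{sk}$, of its actions on these contexts. Then every loss with values in $[0,1]$ is $2^{-1/2}$-Lipschitz, and $w(K)\leq\sqrt{2s\log N}$. So \eqref{eq:upper} gives the regret $\sqrt{2\pi sT\log N}$. The full-information bound of Syrgkanis, Krishnamurthy and Schapire \cite{SKS} in this setting is of order $s^{3/4}\sqrt{kT\log N}$.

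For other norms the answer can be different. Let $K$ be the unit ball of $\ell_p^d$ and let the losses be $1$-Lipschitz for $\|\cdot\|_p$. Denote by $\mathcal R_p(d,T)$ the infimum, over all laws of $(\sigma_1,\dots,\sigma_T)$ that do not depend on the losses, of the worst-case expected regret of \eqref{ftpl}.

\begin{theo}\label{lp}
For $1\leq p\leq\infty$ and $T\geq d^2$,
$$c\,d^{\max\{1/2,\,1-1/p\}}\sqrt T\leq\mathcal R_p(d,T)\leq C\,d^{\max\{1/2,\,1-1/p\}}\sqrt T\,.$$
\end{theo}

The minimax regret on the unit ball of any norm is of order $\sqrt{dT}$ (Remark \ref{packing}). Hence linear perturbations reach it exactly when $p\leq2$. For $p>2$ they lose a factor $d^{1/2-1/p}$, whatever their law. The lower bound concerns the rule \eqref{ftpl} only, and we do not know whether polynomially many adaptive calls to the oracle can avoid this loss.

Some ingredients of the proofs come from earlier work. Abernethy, Lee, Sinha and Tewari \cite{ALST} use the expected perturbed maximum as a potential, and bound its Hessian, for linear losses. Pimentel \cite{Pi} controls functions of a maximizer by differences of expected maxima, which he evaluates through invariances of the law of the process; we apply the same technique with the identities \eqref{rotation} and \eqref{sphere}. Perturbations by Gaussian processes appear in Block, Dagan, Golowich and Rakhlin \cite{BDGR}, for smoothed adversaries, and in Terenin and Negrea \cite{TN}, who treat Lipschitz losses on a cube by adding a rough nonlinear field. The proof of Theorem \ref{lower} uses Talagrand's partitioning scheme \cite{Ta}.

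\section{Proofs}

\subsection{Theorem \ref{upper}}
For a continuous function $h:K\to\R$ and a vector $\xi\in\R^d$, put
$$M(h):=\max_{x\in K}h(x)\quad\mbox{ and }\quad h^\xi(x):=h(x)+\ip{\xi}{x}\,.$$
The first lemma is the only place where the regularity of the losses enters.

\begin{lemm}\label{compare}
Let $h$ and $f$ be continuous on $K$. Let $\xi$ be an integrable random vector, with the same law as $-\xi$, such that
\begin{equation}\label{dominate}
|f(x)-f(y)|\leq\E|\ip{\xi}{x-y}|\quad\mbox{ for all }x,y\in K\,.
\end{equation}
Then
$$M(h+f)+M(h-f)\leq2\,\E M(h^\xi)\,.$$
\end{lemm}

\begin{proof}
Let $x$ maximize $h+f$ and let $y$ maximize $h-f$. Put $u=h(x)-h(y)$ and $Z=\ip{\xi}{x-y}$. We have
$$2M(h^\xi)\geq2\max\{h^\xi(x),h^\xi(y)\}=h(x)+h(y)+\ip{\xi}{x+y}+|u+Z|\,.$$
By symmetry, $\E\xi=0$ and $2\,\E|u+Z|=\E(|u+Z|+|u-Z|)\geq2\,\E|Z|$. So \eqref{dominate} gives
$$2\,\E M(h^\xi)\geq h(x)+h(y)+f(x)-f(y)=M(h+f)+M(h-f)\,.$$
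\end{proof}

Next we bound the regret by the second differences of the expected maximum.

\begin{lemm}\label{potential}
Let $\sigma$ be an integrable random vector with mean zero, and define
$$m(F):=\E\max_{x\in K}\big\{\ip{\sigma}{x}-F(x)\big\}\,.$$
Suppose that
\begin{equation}\label{second}
m(F+f)+m(F-f)-2m(F)\leq\Delta
\end{equation}
for every continuous $F$ and every admissible loss $f$. Then the rule \eqref{ftpl}, run with independent copies of $\sigma$ and an oracle of error $\alpha$, satisfies
$$\E R_T\leq m(0)+T(\Delta+\alpha)\,.$$
\end{lemm}

\begin{proof}
Adding a constant to a loss does not change the regret, so we may assume that all losses vanish at a fixed point of $K$. Let $\E_t$ denote expectation given the earlier rounds and $f_t$. Evaluating the maximum that defines $m(F_{t-1}-f_t)$ at the point $x_t$, we get
$$m(F_{t-1}-f_t)\geq m(F_{t-1})-\alpha+\E_tf_t(x_t)\,.$$
By \eqref{second}, it follows that
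\begin{equation}\label{step}
\E_tf_t(x_t)\leq m(F_{t-1})-m(F_t)+\Delta+\alpha\,.
\end{equation}
Since $\sigma$ has mean zero, $m(F)\geq-\min_KF$ for every $F$. Sum \eqref{step} over $t$, apply this to $F_T$, and take expectations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Write $m_\eta$ for the function $m$ that corresponds to $\sigma=\eta g$. The maximum is subadditive, so for $r\geq0$,
\begin{equation}\label{variance}
m_{\sqrt{\eta^2+r^2}}(F)-m_\eta(F)\leq\big(\sqrt{\eta^2+r^2}-\eta\big)\,w(K)\leq\frac{r^2}{2\eta}\,w(K)\,.
\end{equation}
Let $g'$ be an independent copy of $g$ and take $r=G\sqrt{\pi/2}$. Then $\E|\ip{rg'}{x-y}|=G|x-y|$, and $\xi=rg'$ satisfies \eqref{dominate} for every $G$-Lipschitz $f$. We apply Lemma \ref{compare} to $h(x)=\ip{\eta g}{x}-F(x)$, with $g$ fixed, and then average over $g$. Because
\begin{equation}\label{rotation}
\eta g+rg'\stackrel{dist.}{=}\sqrt{\eta^2+r^2}\;g\,,
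\end{equation}
the result is $m_\eta(F+f)+m_\eta(F-f)\leq2m_{\sqrt{\eta^2+r^2}}(F)$. By \eqref{variance}, for every $\eta>0$,
\begin{equation}\label{gauss}
m_\eta(F+f)+m_\eta(F-f)-2m_\eta(F)\leq\frac{\pi G^2w(K)}{2\eta}\,.
\end{equation}
Since $m_\eta(0)=\eta\,w(K)$, Lemma \ref{potential} gives
$$\E R_T\leq\Big(\eta+\frac{\pi G^2T}{2\eta}\Big)w(K)+\alpha T\,.$$
The choice $\eta=G\sqrt{\pi T/2}$ completes the proof.
\end{proof}

\begin{rema}
Inequality \eqref{step} holds for every history of the game, and $f_t$ takes its values in an interval of length $G\,{\rm diam}(K)$. By the Azuma--Hoeffding inequality, with probability at least $1-\delta$ the regret exceeds the bound of Theorem \ref{upper} by at most $G\,{\rm diam}(K)\sqrt{T\log(1/\delta)/2}$.
\end{rema}

\subsection{Theorem \ref{lower}}
Let $\epsilon_1,\dots,\epsilon_T$ be independent uniform signs. For a nonempty finite metric space $A$, define
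$$\Lambda(A):=\max_{\phi_1,\dots,\phi_T}\E\max_{x\in A}\sum_{t=1}^T\epsilon_t\phi_t(x)\,,$$
where the $\phi_t$ range over the $1$-Lipschitz functions on $A$. The expectation does not change when a constant is added to $\phi_t$, so the outer maximum is attained. Also $\Lambda(A)\geq0$, with equality for a single point.

A real Lipschitz function extends to any larger metric space with the same constant. Hence $\Lambda$ is increasing under inclusion. Moreover, if $A\subseteq K$, we can extend the optimal $\phi_t$ to $K$ and use the losses $f_t=-\epsilon_t\phi_t$. Any learner has expected loss zero against them. Averaging over the signs, we see that some fixed sequence of $1$-Lipschitz losses forces
\begin{equation}\label{value}
\E R_T\geq\Lambda(A)\,.
\end{equation}

We compare $\Lambda$ with $w$ by means of two lemmas. The first bounds $\Lambda$ from below on a union of separated pieces, and the second bounds $w$ from above on any union. Balls $B(x,r)$ are closed.

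\begin{lemm}\label{growth}
Let $x_1,\dots,x_k\in A$ be at mutual distances at least $r>0$, and let $x_i\in A_i\subseteq A\cap B(x_i,r/8)$. Then
$$\Lambda(A)\geq c\,r\min\big\{\sqrt{T\log k},\,T\big\}+\min_{i\leq k}\Lambda(A_i)\,.$$
\end{lemm}

\begin{proof}
The case $k=1$ is monotonicity, so let $k\geq2$. Choose optimal functions $\phi^i_t$ for $A_i$ that vanish at $x_i$. They are bounded by $r/8$ in absolute value. Let $\delta_{t,i}$ be further independent signs, and define
$$\phi_t:=\phi_t^i+\frac r8\,\delta_{t,i}\quad\mbox{ on }A_i\,.$$
Two values of $\phi_t$ differ by at most $r/2$, while different pieces are at distance at least $3r/4$. Thus $\phi_t$ is $1$-Lipschitz on the union of the pieces.

The products $\epsilon_t\delta_{t,i}$ are independent signs, and they are independent of $(\epsilon_t)$. Put $W_i=\sum_t\epsilon_t\delta_{t,i}$ and let $I$ be the first index that maximizes $W_i$. Then $I$ is independent of $(\epsilon_t)$. Restricting the maximum to $A_I$, we obtain
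$$\Lambda(A)\geq\frac r8\,\E\max_{i\leq k}W_i+\E\Lambda(A_I)\,.$$

It remains to recall the usual estimate for the largest of $k$ random walks. By the Paley--Zygmund inequality, a sum of $n$ signs is at least $\sqrt n/2$ with probability at least $3/32>1/11$. Let $j=\min\{T,\lceil\log_{11}k\rceil\}$ and split the rounds into $j$ blocks of size at least $T/(2j)$. This shows that $\P(W_i\geq\sqrt{jT/8})\geq11^{-j}\geq1/(11k)$. With probability at least $c$, therefore, $W_1\leq0$ and $\max_{i\geq2}W_i\geq\sqrt{jT/8}$. Hence
$$\E\max_iW_i=\E\big(\max_iW_i-W_1\big)\geq c\sqrt{jT}\,.$$
\end{proof}

\begin{lemm}\label{union}
Let $A_1,\dots,A_k$ be nonempty finite subsets of a Euclidean ball $B(x_0,r)$. Then
$$w(A_1\cup\dots\cup A_k)\leq\max_{i\leq k}\big\{w(A_i)+2r\sqrt{\log i}\big\}+3r\,.$$
\end{lemm}

\begin{proof}
The variable $Y_i=\max_{x\in A_i}\ip{g}{x-x_0}$ has mean $w(A_i)$ and is an $r$-Lipschitz function of $g$. Gaussian concentration gives $\P(Y_i>w(A_i)+ru)\leq e^{-u^2/2}$ for $u\geq0$. Integrating,
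$$\E\big(Y_i-w(A_i)-2r\sqrt{\log i}\big)_+\leq\sqrt{\pi/2}\;r\,i^{-2}\,.$$
The sum of these bounds over $i$ is less than $3r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
By scaling, we may take $G=1$. Choose a finite set $A\subseteq K$ with $w(A)\geq w(K)/2$. In view of \eqref{value}, it is enough to show that
\begin{equation}\label{goal}
w(A)\sqrt T\leq C\Lambda(A)\,.
\end{equation}
We may assume that $A$ has at least two points. Let $r_j=8^{-j}\,{\rm diam}(A)$. We construct sets $A=A^0\supseteq A^1\supseteq\cdots$ such that $A^j$ lies in a ball of radius $r_j$ centered at one of its own points.

Given $A^j$, put $U_1=A^j$. As long as $U_i$ is nonempty, choose $x_i\in U_i$ to attain
$$\lambda_i:=\max_{x\in U_i}\Lambda\big(U_i\cap B(x,r_{j+2})\big)\,,$$
and set
$$A_i:=U_i\cap B(x_i,r_{j+1})\quad\mbox{ and }\quad U_{i+1}:=U_i\setminus A_i\,.$$
The sets $A_i$ partition $A^j$, and the numbers $\lambda_i$ do not increase with $i$. The points $x_i$ are $r_{j+1}$-separated and lie in a ball of radius $8r_{j+1}$, so by comparing volumes there are at most $17^d$ of them. By Lemma \ref{union}, there is an index $i_j$ such that the set $A^{j+1}:=A_{i_j}$ satisfies
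\begin{equation}\label{wstep}
w(A^j)-w(A^{j+1})\leq2r_j\sqrt{\log i_j}+3r_j\,.
\end{equation}
This completes the construction.

Keep the notation of step $j$. The set $A^{j+2}$ is contained in $U_{i_j}\cap B(x,r_{j+2})$ for some $x\in U_{i_j}$, and so $\Lambda(A^{j+2})\leq\lambda_{i_j}$. Apply Lemma \ref{growth}, with $r=r_{j+1}$, to the sets $U_i\cap B(x_i,r_{j+2})$ for $i\leq i_j$. Since $\log i_j\leq d\log17\leq3T$, we find that
\begin{equation}\label{lstep}
r_j\sqrt{T\log i_j}\leq C\big(\Lambda(A^j)-\lambda_{i_j}\big)\leq C\big(\Lambda(A^j)-\Lambda(A^{j+2})\big)\,.
\end{equation}
For large $j$ the set $A^j$ is a single point, where both $w$ and $\Lambda$ vanish. Summing \eqref{wstep} and \eqref{lstep} over $j$ gives
$$w(A)\sqrt T\leq C\Lambda(A)+4\,{\rm diam}(A)\sqrt T\,.$$
Finally, Lemma \ref{growth} for two points that realize the diameter shows that ${\rm diam}(A)\sqrt T\leq C\Lambda(A)$. This proves \eqref{goal}.
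\end{proof}

\begin{rema}\label{packing}
Both \eqref{value} and Lemma \ref{growth} hold for any metric. Let $T\geq d$. The cube $[0,D]^d$ has at least $e^{cd}$ vertices at mutual $\ell_1$ distances at least $dD/4$, by the Gilbert--Varshamov bound. So losses that are $L$-Lipschitz for $\ell_1$ can force a regret of $c\,d^{3/2}DL\sqrt T$. The unit ball of any norm $\|\cdot\|$ on $\R^d$ contains $2^d$ points at mutual distances at least $1/2$. So losses that are $1$-Lipschitz for that norm can force
\begin{equation}\label{anynorm}
\E R_T\geq c\sqrt{dT}\,.
\end{equation}
The matching upper bound is a standard consequence of chaining, and it also follows from Theorem \ref{upper} after a nonlinear embedding. Restrict the learner to a finite $1/T$-net $A$ of the ball, at a cost of at most $1$ in regret. Let $\pi_j(x)$ be a nearest point to $x$ in a $2^{-j}$-net of cardinality at most $(3\cdot2^j)^d$. With orthonormal vectors $e_{j,z}$ and $J$ large enough, the map $\psi(x)=\sum_{j=1}^J2^{-j}e_{j,\pi_j(x)}$ satisfies $\|x-y\|\leq3|\psi(x)-\psi(y)|$ on $A$, and $w(\psi(A))\leq C\sqrt d$.
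\end{rema}

\subsection{Theorem \ref{lp}}
Here $K$ is the unit ball of $\ell_p^d$, the losses are $1$-Lipschitz for $\|\cdot\|_p$, and $1/p+1/q=1$. Thus $\max_{x\in K}\ip{\sigma}{x}=\|\sigma\|_q$. Near $p=1$, Theorem \ref{upper} loses a logarithmic factor because of the largest coordinates of $g$. We remove it by using a bounded noise that obeys an analogue of \eqref{rotation}.

\begin{lemm}\label{bounded}
If $1\leq p\leq4/3$, then $\mathcal R_p(d,T)\leq C\sqrt{dT}$.
\end{lemm}

\begin{proof}
For $i=1,\dots,d$, let $(\Theta_i,\Theta_i')$ be independent, uniformly distributed orthonormal pairs in $\R^{10}$. Let $S_i$ and $\xi_i$ be the first coordinates of $\Theta_i$ and $\Theta_i'$. By rotation invariance, the vectors $S$ and $\xi$ satisfy
\begin{equation}\label{sphere}
\eta S+r\xi\stackrel{dist.}{=}\sqrt{\eta^2+r^2}\;S\,.
\end{equation}
Moreover $\xi_i=(1-S_i^2)^{1/2}\zeta_i$, where the $\zeta_i$ are independent of each other and of $S$, and are distributed as one coordinate of a uniform unit vector in $\R^9$. The density of $S_i$ is proportional to $(1-s^2)^{7/2}$, so $Y_i:=(1-S_i^2)^{-2}$ has finite variance. By Chebyshev's inequality, the event
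$$\mathcal E:=\{Y_1+\dots+Y_d\leq2d\,\E Y_1\}$$
fails with probability at most $C/d$.

Put $G=d^{1/p-1/2}$, which is a Euclidean Lipschitz constant for the losses. Let $\E'$ denote the average over the $\zeta_i$ alone. For $v\in\R^d$, Jensen's inequality applied to the $|\zeta_i|$, followed by Khintchine's inequality for their signs, gives
$$\E'|\ip{\xi}{v}|\geq c\Big(\sum_i(1-S_i^2)v_i^2\Big)^{1/2}\,.$$
Since $1/p-1/2\geq1/4$, H\"older's inequality gives
$$\|v\|_p\leq G\Big(\frac1d\sum_iY_i\Big)^{1/4}\Big(\sum_i(1-S_i^2)v_i^2\Big)^{1/2}\,.$$
Hence there is a universal $C_0$ such that, with $r=C_0G$,
\begin{equation}\label{good}
\|v\|_p\leq\E'|\ip{r\xi}{v}|\quad\mbox{ for all }v\in\R^d\,,\ \mbox{ on }\mathcal E\,.
\end{equation}

Let $\ell=\sqrt{2\log(2d)}$, so that $w(K)\leq d^{1/q}\,\E\|g\|_\infty\leq d^{1/q}\ell$. With $g$ independent of the pairs above, we use the perturbation
$$\sigma:=\eta\,(S+g/\ell)\,.$$
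Since $\|S\|_q\leq d^{1/q}$, we have $m(0)\leq2\eta\,d^{1/q}$. Given a continuous $F$ and a loss $f$, put $h(x)=\ip{\sigma}{x}-F(x)$ and
$$\Psi:=M(h+f)+M(h-f)-2M(h)\,.$$
The left-hand side of \eqref{second} is $\E\Psi$. On $\mathcal E$, Lemma \ref{compare} and \eqref{good} show that $\Psi\leq2\big(\E'M(h^{r\xi})-M(h)\big)$. This upper bound is nonnegative everywhere, by Jensen's inequality. Using \eqref{sphere}, and subadditivity as in \eqref{variance}, we get
$$\E\big(\Psi\mathbf 1_{\mathcal E}\big)\leq2\big(\sqrt{\eta^2+r^2}-\eta\big)\E\|S\|_q\leq\frac{CG^2d^{1/q}}{\eta}\,.$$
Outside $\mathcal E$, we condition on $S$, absorb $\ip{\eta S}{x}$ into $F$, and apply \eqref{gauss} with $\eta/\ell$ in place of $\eta$:
$$\E\big(\Psi\mathbf 1_{\mathcal E^c}\big)\leq\frac Cd\cdot\frac{G^2d^{1/q}\ell^2}{\eta}\leq\frac{CG^2d^{1/q}}{\eta}\,.$$
Lemma \ref{potential}, with $\eta=G\sqrt T$, now gives $\E R_T\leq CGd^{1/q}\sqrt T=C\sqrt{dT}$.
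\end{proof}

The lower bound for $p\geq2$ has two steps. A small regret forces the perturbations to be small. Small perturbations, in turn, leave near ties between adjacent vertices of a cube, which a parity function can exploit.

\begin{lemm}\label{barrier}
If $2\leq p\leq\infty$ and $T\geq d^2$, then $\mathcal R_p(d,T)\geq c\,d^{1/q}\sqrt T$.
\end{lemm}

\begin{proof}
Fix the law of $(\sigma_t)$, and suppose that $\E R_T\leq R$ for every fixed sequence of losses. The same bound then holds for random sequences that are independent of $(\sigma_t)$. Taking $f_1$ to be plus or minus a coordinate, and the other losses to be zero, shows that $R\geq1$. Put $n=16\lceil R\rceil\leq32R$. If $n>T/100$, then $R\geq cT\geq c\,d^{1/q}\sqrt T$. So we assume that $n\leq T/100$.

Take a block of at most $n$ consecutive rounds. Let the loss be $\|x\|_p$ in the block and zero outside it. In a round $t$ of the block, $x_t$ minimizes $k\|x\|_p-\ip{\sigma_t}{x}$ for some $k<n$. If $\|\sigma_t\|_q>n$, the minimum is negative, and by homogeneity $\|x_t\|_p=1$. The probabilities of these events thus add up to at most $R\leq n/16$ over the block. All rounds are covered by at most $2T/n$ blocks, and so
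\begin{equation}\label{small}
\sum_{t=1}^T\P\big(\|\sigma_t\|_q>n\big)\leq T/8\,.
\end{equation}

We now construct a second sequence of losses. Put
$$a:=d^{-1/p}\,,\quad b:=2n\,d^{-1/q}\quad\mbox{ and }\quad V:=\{-a,a\}^d\subseteq K\,.$$
Let $\theta$ be uniform on $[-2b,2b]^d$, so that $\|\theta\|_q\leq4n$. The function
$$F(x):=7n\min_{v\in V}\|x-v\|_p-\ip{\theta}{x}$$
is $11n$-Lipschitz. Distinct points of $V$ are at distance at least $2a$, so the function $v\mapsto a\prod_i{\rm sign}(v_i)$ on $V$ has a $1$-Lipschitz extension $f$ to $K$.

In each of the first $11n$ rounds the loss is $F/(11n)$. The other rounds are grouped in consecutive pairs, and a leftover round has loss zero. The two losses in a pair are $\epsilon f$ and $-\epsilon f$, with a fresh uniform sign $\epsilon$ for each pair. Then $F_T=F$, and the learner already pays at least $\min_KF$ in the first $11n$ rounds. Its expected loss in the first round of a pair is zero. Therefore $R$ is at least the total expected loss in the second rounds of the pairs.

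Let $t$ be such a round, and condition on $\theta$ and $\sigma_t$. Let $x^+$ and $x^-$ be any minimizers of $F+f-\ip{\sigma_t}{\cdot}$ and $F-f-\ip{\sigma_t}{\cdot}$, respectively. According to the sign $\epsilon$, the learner pays $-f(x^+)$ or $f(x^-)$ for some such minimizer. Adding the two inequalities that express the optimality of $x^+$ and $x^-$ gives $f(x^-)\geq f(x^+)$. The conditional expected loss is thus always nonnegative.

We claim that the loss equals $a$ on the event
\begin{equation}\label{tie}
\|\sigma_t\|_q\leq n\quad\mbox{ and }\quad|\theta_i+\sigma_{t,i}|<1\ \mbox{ for some }i\,.
\end{equation}
On this event $\pm f-\ip{\theta+\sigma_t}{\cdot}$ has Lipschitz constant at most $5n+1<7n$, so $x^+$ and $x^-$ belong to $V$. Reversing the $i$th coordinate of a vertex changes $f$ by $2a$, and changes the linear term by less than $2a$. Hence $f(x^+)=-a$ and $f(x^-)=a$, as claimed.

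If $\|\sigma_t\|_q\leq n$, then $|\sigma_{t,i}|\leq b$ for at least $d/2$ indices $i$. Given $\sigma_t$, each of these satisfies $|\theta_i+\sigma_{t,i}|<1$ with probability at least $\frac12\min\{1,1/b\}$, independently of the others. So \eqref{tie} has conditional probability at least
$$1-\exp\Big(-\frac d4\min\{1,1/b\}\Big)\geq\frac15\min\{1,d/b\}\,.$$
There are at least $3T/8$ pairs. By \eqref{small}, the expected number of second rounds with $\|\sigma_t\|_q\leq n$ is at least $T/4$. We conclude that
$$R\geq\frac{aT}{20}\min\{1,d/b\}\geq c\min\Big\{d^{-1/p}\,T\,,\ \frac{d^{2/q}\,T}{R}\Big\}\,.$$
Since $T\geq d^2$, we have $d^{-1/p}T\geq d^{1/q}\sqrt T$. Either value of the minimum gives $R\geq c\,d^{1/q}\sqrt T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lp}]
The lower bound is \eqref{anynorm} for $p\leq2$ and Lemma \ref{barrier} for $p\geq2$. The upper bound for $p\leq4/3$ is Lemma \ref{bounded}. If $p\geq4/3$, then $q\leq4$ and
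$$w(K)=\E\|g\|_q\leq\big(d\,\E|g_1|^q\big)^{1/q}\leq3^{1/4}d^{1/q}\,.$$
The losses are Lipschitz for the Euclidean norm with constant $G=d^{\max\{1/p-1/2,\,0\}}$. Since $Gd^{1/q}=d^{\max\{1/2,\,1-1/p\}}$, Theorem \ref{upper} gives the required bound.
\end{proof}

\end{document}
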